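\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\def\calL{\mathcal{L}}
\def\calH{\mathcal{H}}
\def\calE{\mathcal{E}}
\def\Reals{\mathbb{R}}
\def\Sph{\mathbb{S}^{d-1}}
\def\PW{\mathrm{PW}}
\def\bK{\mathbf{K}}
\def\bE{\mathbf{E}}
\def\fa{\mathfrak{a}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}
\def\Im{\operatorname{Im}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The optimal error of reconstruction from the Fourier transform on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find two terms of the asymptotics of the smallest possible error in recovering a function on $\Reals^d$, supported in a given ball and bounded in $\calH^\nu$, from its noisy Fourier transform on the ball $B_r$. The error is measured in $\calH^s$ with any $s<\nu$, and the result is uniform in $r$. The reconstruction of Isaev and Novikov by prolate spheroidal wave functions (PSWFs), suitably truncated, attains both terms in $\calH^{-(d-1)/2}$. The proofs rest on a sharp inequality for band-limited functions, whose constant is the first zero of a PSWF outside its interval.
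\end{abstract}

\section{Introduction}\label{S:intro}

For a bandwidth $c>0$, let $\psi_0,\psi_1,\ldots$ be the \emph{prolate spheroidal wave functions} (PSWFs) of Slepian, Landau and Pollak \cite{SP,Slepian}. They are the real orthonormal basis of $\calL^2([-1,1])$ that satisfies
\begin{equation}\label{def:psi}
 \int_{-1}^1 e^{icxy}\psi_j(y)\,dy=\mu_j\psi_j(x),
\end{equation}
ordered so that the numbers $\lambda_j:=\frac{c}{2\pi}|\mu_j|^2\in(0,1)$ decrease. Formula \eqref{def:psi} extends $\psi_j$ to an entire function, denoted by the same letter.

For $d\geq1$, we write $\br{p}:=(1+|p|^2)^{1/2}$ and
\[
 \hat v(p):=\frac1{(2\pi)^d}\int_{\Reals^d}e^{ipq}v(q)\,dq,\qquad
 \|v\|_{\calH^s}^2:=\int_{\Reals^d}\br{p}^{2s}|\hat v(p)|^2dp .
\]
Let $B_r$ be the ball of radius $r$ about the origin, and let $\calH^\nu_\sigma$ consist of the elements of $\calH^\nu(\Reals^d)$ supported in $\overline{B}_\sigma$. As in \cite{IN}, the data belong to the space $\calL^2_r$ with the norm
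\[
 \|w\|_r^2:=\int_{B_r}|p|^{1-d}|w(p)|^2dp .
\]

\begin{Problem}\label{Problem}
Let $r,\sigma>0$. Recover $v\in\calH^\nu_\sigma$ from a function $w\in\calL^2_r$ that is close to $\hat v$ on $B_r$.
\end{Problem}

Throughout the paper,
\[
 c:=r\sigma,\qquad s':=s+\tfrac{d-1}2,\qquad \nu':=\nu+\tfrac{d-1}2 .
\]
Isaev and Novikov \cite{IN} approached Problem \ref{Problem} by a truncated PSWF expansion followed by the inverse Radon transform. By the projection theorem, their reconstruction $v_m$ with truncation index $m$ is given by
\begin{equation}\label{def:vm}
 \hat v_m(\tau\theta)=\sum_{j=0}^m\psi_j(\tau/r)\int_{-1}^1\psi_j(u)\,w(ru\theta)\,du,
 \qquad \tau\in\Reals,\ \theta\in\Sph .
\end{equation}
Their stability result \cite[Theorem 1.4]{IN} is as follows. Let $\nu\geq0$, $\nu'>0$, $\alpha,\delta\in(0,1)$ and $\|w-\hat v\|_r\leq\delta N$. Then, for a suitable $m=m(c,\alpha,\delta)$,
\begin{equation}\label{eq:IN}
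 \|v-v_m\|_{\calH^{-(d-1)/2}}\leq\kappa_1N\delta^\beta+\kappa_2\|v\|_{\calH^\nu}(\log\delta^{-1})^{-\mu}
\end{equation}
whenever $0<\beta<1-\alpha$ and $0<\mu<\nu'$. The constants $\kappa_1,\kappa_2$ are not explicit, and they depend on $r$.

We replace \eqref{eq:IN} by an asymptotic equality. For real $s<\nu$, define the \emph{optimal error}
\begin{equation}\label{def:E}
 \calE(\delta):=\inf_{\mathcal A}\ \sup\big\{\|v-\mathcal A[w]\|_{\calH^s}:\ v\in\calH^\nu_\sigma,\ \|v\|_{\calH^\nu}\leq1,\ \|w-\hat v\|_r\leq\delta\big\},
\end{equation}
where $\mathcal A$ runs over all maps from $\calL^2_r$ to $\calH^s(\Reals^d)$. For $\delta\in(0,1)$, let $X=X(c,\delta)>c$ be the solution of
\begin{equation}\label{def:X}
 \Phi_c(X):=\int_c^X\sqrt{\frac{X^2-t^2}{t^2-c^2}}\,dt=\log\delta^{-1}.
\end{equation}
Let $-\fa=-2.338\ldots$ be the first zero of the Airy function $\Ai$, and put
\begin{equation}\label{def:Y}
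 Y=Y_c(X):=X+\fa\left(\frac{X^2-c^2}{2X}\right)^{1/3}.
\end{equation}
We fix $c_0>0$. Unless stated otherwise, the constants $A$, $C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $d,s,\nu,\sigma,c_0$. In particular, they are independent of $r$ and $\delta$.

\begin{Theorem}\label{T:main}
Let $d\geq1$ and $s<\nu$. There is $A>0$ such that, for all $c\geq c_0$ and $0<\delta\leq(2+c)^{-A}$,
\begin{equation}\label{eq:main}
 \calE(\delta)=\left(\frac{\sigma}{Y}\right)^{\nu-s}\left(1+O\Big(\frac{\log X}{X}\Big)\right).
\end{equation}
The upper bound is attained by a linear reconstruction with values in $\calH^\nu_\sigma$. The lower bound already holds for real radial functions.
\end{Theorem}

Thus the data on $B_r$ give the same accuracy as exact knowledge of $\hat v$ up to the frequency $(Y+O(\log X))/\sigma$. For example, $X=2c$ corresponds to $\log\delta^{-1}\approx1.89\,c$. The second term of \eqref{def:Y} dominates the remainder when $X-c$ is large compared with $\log^3X$.

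\begin{Corollary}\label{C:fixed}
Let $r$ be fixed, and let $X_0$ solve $X_0\log\frac{4X_0}{ec}=\log\delta^{-1}$. As $\delta\to0$,
\[
 \calE(\delta)=\left(\frac{\sigma}{X_0}\right)^{\nu-s}\left(1-\frac{(\nu-s)\,\fa}{2^{1/3}X_0^{2/3}}+O\Big(\frac{\log X_0}{X_0}\Big)\right)
 \sim\left(\frac{\sigma\log\log\delta^{-1}}{\log\delta^{-1}}\right)^{\nu-s},
\]
where the implied constant may depend on $r$.
\end{Corollary}

In particular, no reconstruction satisfies \eqref{eq:IN} with $\mu=\nu'$. The next theorem gives the sharp form of \eqref{eq:IN} for the reconstruction \eqref{def:vm} itself.

\begin{Theorem}\label{T:pswf}
Let $\nu\geq0$, $\nu'>0$ and $s=-\frac{d-1}2$. There is $A>0$ with the following property. Let $c\geq c_0$, $0<\varepsilon\leq(2+c)^{-A}$, $X=X(c,\varepsilon)$, $Y=Y_c(X)$, and let $m$ be the largest index with $\lambda_m\geq\varepsilon^2$. Then, for all $v\in\calH^\nu_\sigma$ and $w\in\calL^2_r$,
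\begin{equation}\label{eq:pswf}
 \|v-v_m\|_{\calH^{-(d-1)/2}}\leq\frac{\|w-\hat v\|_r}{\varepsilon}
 +\Big(1+C\frac{\log X}{X}\Big)\left(\frac\sigma Y\right)^{\nu'}\|v\|_{\calH^\nu}.
\end{equation}
If $\delta\leq(2+c)^{-2A}$ and $\varepsilon=\delta X(c,\delta)^{\nu'+1}$, then the supremum in \eqref{def:E} for $\mathcal A[w]=v_m$ equals $\big(1+O(\frac{\log X}{X})\big)\calE(\delta)$.
\end{Theorem}

With $\varepsilon=\delta^\alpha$ and $\|w-\hat v\|_r\leq\delta N$, the first term of \eqref{eq:pswf} is at most $N\delta^{1-\alpha}$.

Theorem \ref{T:main} follows from two inequalities with explicit constants, valid for all values of the parameters. Let $t_n$ be the first zero of $t\mapsto\psi_n(t/c)$ in $(c,\infty)$; it exists by Section \ref{S:1D}. For $R\geq r$, put
\begin{equation}\label{def:kl}
\begin{aligned}
 \Lambda&:=3\log(4R/r), & k&:=\lceil\max\{0,-s',1-\nu'\}\rceil,\\
 D&:=(\nu-s)R^{d+1}\br{R}^{2s-2}, & l&:=\big\lceil\max\{0,s,\nu-1\}+\tfrac{d-1}2\big\rceil .
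\end{aligned}
\end{equation}

\begin{Theorem}\label{T:explicit}
Let $d\geq1$, $s<\nu$, $\sigma>0$, $R\geq r>0$ and $n\geq0$.
\begin{itemize}
\item[(a)] Suppose that $\sigma R\leq t_n-k\Lambda$, and let $B_+:=De^{2k\Lambda}\lambda_n^{-1}+\br{r}^{2\max\{s',0\}}$. For $w\in\calL^2_r$, let $v^w$ minimise
\[
 \br{R}^{2(s-\nu)}\|u\|_{\calH^\nu}^2+B_+\|\hat u-w\|_r^2
\]
over $u\in\calH^\nu_\sigma$. Then $v^w$ is linear in $w$ and, for all $v\in\calH^\nu_\sigma$,
\begin{equation}\label{eq:upper}
 \|v-v^w\|_{\calH^s}^2\leq\br{R}^{2(s-\nu)}\|v\|_{\calH^\nu}^2+B_+\|w-\hat v\|_r^2 .
\end{equation}
\item[(b)] Suppose that $n$ is even and $\sigma R\geq t_n+l\Lambda$, and let $B_-:=De^{-2l\Lambda}(1-r^2/R^2)(\lambda_n^{-1}-1)$. Then some non-zero real radial $v\in\calH^\nu_\sigma$ satisfies
\begin{equation}\label{eq:lower}
 \|v\|_{\calH^s}^2\geq\br{R}^{2(s-\nu)}\|v\|_{\calH^\nu}^2+B_-\|\hat v\|_r^2 .
\end{equation}
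\end{itemize}
\end{Theorem}

We also obtain the order of $\calE(\delta)$ with no relation assumed between $\delta$ and $r$.

\begin{Corollary}\label{C:order}
Let $-\frac{d-1}2\leq s<\nu$. For all $c\geq c_0$ and $\delta\in(0,1)$,
\[
 \calE(\delta)\asymp\delta^{(\nu-s)/\nu'}+\left(c+\frac{\log\delta^{-1}}{\log(2+c^{-1}\log\delta^{-1})}\right)^{-(\nu-s)}.
\]
\end{Corollary}

The earlier results closest to ours are the following. Using Chebyshev extrapolation and noise in $\calL^\infty$, Isaev and Novikov \cite{IN1,IN2} proved H\"older-logarithmic estimates in $\calH^s$ with any logarithmic exponent below $\nu-s$. For $s=0$, they also gave examples that exclude exponents above $\nu$ (above $\nu+\frac12$ if $d=1$). In dimension one, an upper bound of the order appearing in Corollary \ref{C:fixed} is contained in \cite[Theorem 3.1]{IN}. For $d=1$, $s=0$, $\nu=1$ and fixed $r$, this order also follows from the inequality of Lederman and Steinerberger \cite{LS}, which is sharp up to unspecified constants in the exponent. Karamehmedovi\'c, Car{\o}e and Triki \cite{KCT} made the dependence on $r$ explicit in that case by means of harmonic measure. For reconstructions by PSWFs on the disk and the ball, see \cite{Meng,ZAMZ}; for instability bounds in related scattering problems, see \cite{KSZ}. Optimal recovery without a support constraint, where no extrapolation is possible, is studied in \cite{MO}.

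To our knowledge, the following points are new even for $d=1$:
\begin{itemize}
\item the exact leading constant of the optimal error, and its second term;
\item matching upper and lower bounds that are uniform in the bandwidth;
\item the asymptotic optimality of \eqref{def:vm} among all reconstructions.
\end{itemize}
On the other hand, we do not compute $A$ or the constant in the remainder of \eqref{eq:main}, and we prove the optimality of \eqref{def:vm} only in the norm used in \cite{IN}.

Our main tool is a quadrature formula whose nodes are all the zeros of a PSWF. Its model is the use of Gauss quadratures and de Branges spaces in extremal problems solved by zeros of Bessel functions \cite{Carneiro,GIT}. The zeros of $\psi_n$ on the whole line and the partial fractions of $1/\psi_n$ were analysed by Osipov and Rokhlin \cite{OR}. The eigenvalue asymptotics we use are due to Bonami and Karoui \cite{BK}. The passage from a quadratic inequality to a linear reconstruction is classical \cite{Miller,MM}.

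Section \ref{S:prelim} collects preliminaries and states a technical result, Lemma \ref{L:index}. Section \ref{S:1D} contains the one-dimensional inequalities. The results above are derived from them in Section \ref{S:multi}. Lemma \ref{L:index} is proved in Section \ref{S:index}.

\section{Preliminaries}\label{S:prelim}

\subsection{Prolate spheroidal wave functions}

Let $\PW_a$ be the space of entire functions of exponential type at most $a$ that are square integrable on $\Reals$. It is closed under differentiation, and under division by $t-z$ when $z$ is a zero of the function. Put
\begin{equation}\label{def:Psi}
 \Psi_j(t):=\psi_j(t/c)=\mu_j^{-1}\int_{-1}^1e^{itu}\psi_j(u)\,du .
\end{equation}
The following facts are classical; see \cite{SP,Slepian,OR}. The function $\Psi_j$ is real on $\Reals$, has the parity of $j$, and has exactly $j$ zeros in $(-c,c)$. For some $\chi_j>0$,
\begin{equation}\label{eq:ode}
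 \big((t^2-c^2)\Psi_j'\big)'+(t^2-\chi_j)\Psi_j=0,\qquad t\in\mathbb C .
\end{equation}
The functions $\Psi_j$ form an orthogonal basis of $\PW_1$, and
\begin{equation}\label{eq:double}
 \int_{-c}^cG\Psi_j\,dt=\lambda_j\int_\Reals G\Psi_j\,dt\qquad\text{for all }G\in\PW_1 .
\end{equation}

Let $\bK$ and $\bE$ be the complete elliptic integrals, as functions of the modulus. With $\kappa'=\sqrt{1-c^2/X^2}$, the substitution $t^2=X^2(1-\kappa'^2\sin^2\varphi)$ in \eqref{def:X} gives
\begin{equation}\label{eq:Phi}
 \Phi_c(X)=X\big(\bK(\kappa')-\bE(\kappa')\big),\qquad \Phi_c'(X)=\bK(\kappa')\geq\tfrac\pi2 .
\end{equation}
Hence $X(c,\delta)$ is well defined, and $X(c,\delta)\leq c+\log\delta^{-1}$. Direct differentiation shows that $Y_c$ is Lipschitz on $[c+1,\infty)$ with an absolute constant.

\begin{Lemma}\label{L:index}
Let $L\geq1$. There is $C=C(L,c_0)$ such that the following holds for all sufficiently large $A$, depending on $L$ and $c_0$. If $c\geq c_0$, $0<\delta\leq(2+c)^{-A}$, $X=X(c,\delta)$ and $Y=Y_c(X)$, then there are even indices $n_-$, $n_+$ with
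\begin{gather*}
 \lambda_{n_-}\geq\delta^2X^L,\qquad \lambda_{n_+}\leq\delta^2X^{-L},\\
 |t_{n_\pm}-Y|\leq C\log X,\qquad c+L\log X\leq t_{n_\pm}\leq\tfrac32X .
\end{gather*}
Moreover, $X-c\to\infty$ as $A\to\infty$, uniformly in such $c$ and $\delta$.
\end{Lemma}

\subsection{Restriction to lines}

For $\theta\in\Sph$, put $F_\theta(\tau):=\hat v(\tau\theta)$, $\tau\in\Reals$. In polar coordinates,
\begin{equation}\label{eq:polar}
\begin{aligned}
 \|v\|_{\calH^s}^2&=\frac12\int_{\Sph}\int_\Reals|\tau|^{d-1}\br{\tau}^{2s}|F_\theta|^2\,d\tau\,d\theta,\\
 \|\hat v\|_r^2&=\frac12\int_{\Sph}\int_{-r}^r|F_\theta|^2\,d\tau\,d\theta .
\end{aligned}
\end{equation}
If $v\in\calH^\nu_\sigma$, then $F_\theta$ is entire of exponential type at most $\sigma$. Also, $\hat v$ is bounded on each ball by a constant times $\|v\|_{\calH^\nu}$, so $v\mapsto\hat v|_{B_r}$ is bounded from $\calH^\nu_\sigma$ to $\calL^2_r$.

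Conversely, let $F\in\PW_\sigma$ be even and real on $\Reals$. Then $F(\sqrt{p\cdot p})$ is entire on $\mathbb C^d$, and $|\Im\sqrt{p\cdot p}|\leq|\Im p|$. By the Paley--Wiener--Schwartz theorem, $F(|p|)$ is the Fourier transform of a real radial distribution supported in $\overline B_\sigma$.

\subsection{Two elementary lemmas}

Given $R\geq r$, we use the abbreviations
\[
 y:=\frac{\tau^2}{R^2},\qquad x:=\frac{\br{\tau}^2}{\br{R}^2}=1+b(y-1),\qquad b:=\frac{R^2}{\br{R}^2}\in(0,1).
\]
For $z>0$ and $a_1>a_2$, we have
\begin{equation}\label{eq:mean}
 \frac{z^{a_1}-z^{a_2}}{a_1-a_2}=\frac1{a_1-a_2}\int_{a_2}^{a_1}z^u\log z\,du .
\end{equation}
The integrand is non-decreasing in $u$, so \eqref{eq:mean} is non-decreasing in both $a_1$ and $a_2$.

\begin{Lemma}\label{L:weights}
Let $W(\tau):=|\tau|^{d-1}\big(\br{\tau}^{2s}-\br{R}^{2(s-\nu)}\br{\tau}^{2\nu}\big)$, and let $D,k,l$ be as in \eqref{def:kl}. Then
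\[
 D(1-y)y^l\leq W(\tau)\leq D(1-y)y^{-k},\qquad\tau\neq0 .
\]
\end{Lemma}

\begin{proof}
Let $j=\max\{0,s,\nu-1\}$. The number $x$ lies between $1$ and $y$. Using this and the monotonicity of \eqref{eq:mean}, we get
\begin{align*}
 (x-1)y^{-k}\leq(x-1)x^{-k}\leq\frac{x^{\nu'}-x^{s'}}{\nu-s}
 &\leq y^{\frac{d-1}2}\,\frac{x^\nu-x^s}{\nu-s}\\
 &\leq y^{\frac{d-1}2}(x-1)x^j\leq(x-1)y^l .
\end{align*}
Multiply by $-(\nu-s)R^{d-1}\br{R}^{2s}$ and use $x-1=b(y-1)$.
\end{proof}

The powers of $y$ will be absorbed by a multiplier of small exponential type, namely the Fourier transform of the Kaiser window \cite{KS}.

\begin{Lemma}\label{L:Q}
Let $R\geq r$ and $\Lambda=3\log(4R/r)$. The function
\[
 Q(\tau):=\frac{\sin(\Lambda\sqrt{y-1})}{\Lambda\sqrt{y-1}}
\]
is even and entire of exponential type $\Lambda/R$. On $\Reals$, it is real, $|Q|\leq e^\Lambda$, and
\[
 yQ^2\geq1\quad\text{for }r\leq|\tau|\leq R,\qquad yQ^2\leq1\quad\text{for }|\tau|\geq R .
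\]
\end{Lemma}

\begin{proof}
Only the last two inequalities need proof. For real $z$, we have $z^{-2}\sin^2z\leq(1+z^2/3)^{-1}$. Since $\Lambda^2\geq3$, this gives $Q^2\leq1/y$ for $y\geq1$.

For $0<y\leq1$, we have $Q=z^{-1}\sinh z$ with $z=\Lambda\sqrt{1-y}$. Hence
\[
 \log(yQ^2)=\log y+2\sum_{j\geq1}\log\Big(1+\frac{\Lambda^2(1-y)}{\pi^2j^2}\Big),
\]
which is concave in $y$ and vanishes at $y=1$. It therefore suffices to check that $yQ^2\geq1$ at $y_0=(r/2R)^2\leq\frac14$. At this point, $z\geq\frac23\Lambda$, and so
\[
 Q=\frac{\sinh(z/2)}{z/2}\cosh\frac z2\geq\frac12e^{z/2}\geq\frac{2R}r=y_0^{-1/2}.\qedhere
\]
\end{proof}

\section{Stability estimates in 1D}\label{S:1D}

All our estimates come from the following inequality.

\begin{Theorem}\label{T:core}
Let $c>0$ and $n\geq0$. If $G\in\PW_1$ and $tG\in\calL^2(\Reals)$, then
\begin{equation}\label{eq:core}
 \int_\Reals(t_n^2-t^2)|G|^2dt\leq\frac1{\lambda_n}\int_{-c}^c(t_n^2-t^2)|G|^2dt .
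\end{equation}
Equality holds for $G_n(t):=\Psi_n(t)/(t^2-t_n^2)$.
\end{Theorem}

\begin{proof}
Write $\Psi=\Psi_n$ and $\lambda=\lambda_n$. For $H\in\calL^1(\Reals)$, put
\[
 I[H]:=\int_\Reals H\,dt-\frac1\lambda\int_{-c}^cH\,dt .
\]
By \eqref{eq:double},
\begin{equation}\label{eq:kernel}
 I[\Psi G]=0\qquad\text{for all }G\in\PW_1,
\end{equation}
and $I[|G|^2]>0$ for every non-zero $G\in\PW_1$ orthogonal to $\Psi_0,\ldots,\Psi_n$.

If $\Psi$ vanished at $c$ or $-c$ to some order $j\geq1$, the first term of \eqref{eq:ode} would vanish there to order exactly $j-1$ and the second to order at least $j$. Thus $\Psi(\pm c)\neq0$. By uniqueness for \eqref{eq:ode}, all zeros of $\Psi$ are simple. For a zero $z$, put $\ell_z(t):=\Psi(t)/(t-z)\in\PW_1$.

\smallskip
\emph{Step 1: the weights.} Let $z$ be a real zero and $H=\Psi^2/(t-z)$. Then
\[
 H'=\ell_z^2+2\Psi\,\frac{\Psi'-\ell_z}{t-z}.
\]
The last fraction belongs to $\PW_1$, because $\ell_z(z)=\Psi'(z)$. By \eqref{eq:kernel},
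\begin{equation}\label{eq:weight}
 I[\ell_z^2]=I[H']=-\frac{H(c)-H(-c)}\lambda=\frac{2c\,\Psi(c)^2}{\lambda\,(z^2-c^2)} .
\end{equation}
Any $G\in\PW_1$ differs from $G(z)\ell_z/\Psi'(z)$ by $t-z$ times an element of $\PW_1$. Using \eqref{eq:kernel} again, we get
\begin{equation}\label{eq:repro}
 I[G\ell_z]=\frac{G(z)}{\Psi'(z)}\,I[\ell_z^2].
\end{equation}

\emph{Step 2: all zeros are real.} This is known \cite{OR}, but the proof is short. Let $z_1,\ldots,z_n$ be the zeros in $(-c,c)$, and suppose that $z_0$ is a non-real zero. Then $\bar z_0$ is also a zero. By \eqref{eq:kernel}, the $n+2$ linearly independent functions $\Psi,\ell_{z_0},\ldots,\ell_{z_n}$ are mutually orthogonal for the Hermitian form $I[G\overline H]$, and $I[\Psi^2]=I[|\ell_{z_0}|^2]=0$. By \eqref{eq:weight}, the form is non-positive on their span. This is impossible, since the span contains a non-zero function orthogonal to $\Psi_0,\ldots,\Psi_n$.

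\smallskip
\emph{Step 3: the quadrature formula.} Two integrations by parts in \eqref{def:Psi} give
\[
 z\Psi(z)=\gamma\sin\big(z-\tfrac{\pi n}2\big)+O\big(|z|^{-1}e^{|\Im z|}\big),\qquad|z|\to\infty,
\]
with $\gamma\neq0$, since $\psi_n(1)\neq0$. In this step, constants may depend on $n$ and $c$. By Rouch\'e's theorem, the large zeros lie one near each large point of $\frac{\pi n}2+\pi\mathbb Z$. In particular, $t_n$ exists. Cauchy's estimate for the remainder gives $|\Psi'(z)|\asymp|z|^{-1}$ at these zeros. Also, $|\Psi(z)|\asymp|z|^{-1}e^{|\Im z|}$ on the circles $|z|=\pi(j+\frac{n+1}2)$ for large integers $j$.

Let $G(z)=\int e^{izu}g(u)\,du$ with $g\in C_0^\infty(-1,1)$. Then $G(z)e^{-|\Im z|}$ decays faster than any power of $|z|$, so $G/\Psi\to0$ uniformly on these circles. The residue theorem yields
\[
 G=\sum_{\Psi(z)=0}\frac{G(z)}{\Psi'(z)}\,\ell_z .
\]
The series converges in $\calL^2(\Reals)$: its coefficients decay rapidly, and $|\ell_z(t)|\leq C\min\{1,|t-z|^{-1}\}$ because $\Psi$ and $\Psi'$ are bounded on $\Reals$. By \eqref{eq:weight} and \eqref{eq:repro}, for every $H\in\PW_1$,
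\begin{equation}\label{eq:quad}
 I[H\overline G]=\frac{2c\,\Psi(c)^2}\lambda\sum_{\Psi(z)=0}\frac{H(z)\overline{G(z)}}{(z^2-c^2)\,\Psi'(z)^2}.
\end{equation}

\emph{Step 4: conclusion.} Take $H=(t_n^2-t^2)G$ in \eqref{eq:quad}. Every zero satisfies $|z|<c$ or $|z|\geq t_n$, so $(t_n^2-z^2)/(z^2-c^2)\leq0$. This proves \eqref{eq:core} for $g\in C_0^\infty(-1,1)$. A general $G$ as in the theorem corresponds to $g\in H^1_0(-1,1)$, and \eqref{eq:core} follows by density. Finally, $I[(t^2-t_n^2)G_n^2]=I[\Psi G_n]=0$ by \eqref{eq:kernel}.
\end{proof}

Combining Theorem \ref{T:core} with the multiplier $Q$ gives two opposite inequalities. In both, $R\geq r$, $\Lambda=3\log(4R/r)$, $y=\tau^2/R^2$, and $j\geq0$ is an integer.

\begin{Lemma}\label{L:up}
Suppose that $\sigma R\leq t_n-j\Lambda$. If $F$ is entire of exponential type at most $\sigma$ and $\br{\tau}^{1-j}F\in\calL^2(\Reals)$, then
\[
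 \int_{|\tau|\geq r}(1-y)y^{-j}|F|^2d\tau\leq\frac{e^{2j\Lambda}}{\lambda_n}\int_{-r}^r|F|^2d\tau .
\]
\end{Lemma}

\begin{proof}
Let $G=Q^jF$ and $a=t_n/R\geq\sigma+j\Lambda/R$. By Lemma \ref{L:Q}, $G\in\PW_a$ and $\tau G\in\calL^2(\Reals)$. The same lemma gives $(1-y)y^{-j}\leq(1-y)Q^{2j}$ for $|\tau|\geq r$. Since $1-y\geq0$ on $[-r,r]$, Theorem \ref{T:core} applied to $G(t/a)$ yields
\[
 \int_{|\tau|\geq r}(1-y)y^{-j}|F|^2d\tau\leq\int_\Reals(1-y)|G|^2d\tau\leq\frac1{\lambda_n}\int_{-c/a}^{c/a}(1-y)|G|^2d\tau .
\]
It remains to use $c/a\leq r$ and $|Q|\leq e^\Lambda$.
\end{proof}

\begin{Lemma}\label{L:low}
Suppose that $n$ is even and $\sigma R\geq t_n+j\Lambda$. Then there is a non-zero even $F\in\PW_\sigma$, real on $\Reals$, such that $\br{\tau}^{j+1}F\in\calL^2(\Reals)$ and
\[
 \int_{|\tau|\geq r}(1-y)y^jF^2d\tau\geq e^{-2j\Lambda}\Big(1-\frac{r^2}{R^2}\Big)\Big(\frac1{\lambda_n}-1\Big)\int_{-r}^rF^2d\tau .
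\]
\end{Lemma}

\begin{proof}
Let $a=t_n/R\leq\sigma-j\Lambda/R$, $G(\tau)=G_n(a\tau)$ and $F=Q^jG$. The type and decay of $F$ follow from Lemma \ref{L:Q}, which also gives $(1-y)y^jQ^{2j}\geq1-y$ for $|\tau|\geq r$. By the equality case of Theorem \ref{T:core}, the left-hand side is at least
\[
 \int_{|\tau|\geq r}(1-y)G^2d\tau=\frac1{\lambda_n}\int_{-c/a}^{c/a}(1-y)G^2d\tau-\int_{-r}^r(1-y)G^2d\tau .
\]
Since $r\leq c/a<R$, this is at least $(\lambda_n^{-1}-1)\int_{-r}^r(1-y)G^2d\tau$. On $[-r,r]$, we have $1-y\geq1-r^2/R^2$ and $G^2\geq e^{-2j\Lambda}F^2$.
\end{proof}

\section{Multidimensional reconstruction}\label{S:multi}

\subsection{Proof of Theorem \ref{T:explicit}}

Let $W$ be as in Lemma \ref{L:weights}, and put $\eta:=\br{R}^{2(s-\nu)}$. By \eqref{eq:polar}, for $v\in\calH^\nu_\sigma$,
\begin{equation}\label{eq:W}
 \|v\|_{\calH^s}^2-\eta\|v\|_{\calH^\nu}^2=\frac12\int_{\Sph}\int_\Reals W|F_\theta|^2\,d\tau\,d\theta .
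\end{equation}
For $|\tau|\leq r$, we have $0\leq W(\tau)\leq\br{r}^{2\max\{s',0\}}$.

(a) Since $1-k\leq\nu'$, we have $\br{\tau}^{1-k}F_\theta\in\calL^2(\Reals)$ for almost every $\theta$. Lemma \ref{L:weights} and Lemma \ref{L:up} with $j=k$ give
\[
 \int_\Reals W|F_\theta|^2d\tau\leq B_+\int_{-r}^r|F_\theta|^2d\tau .
\]
Hence
\begin{equation}\label{eq:stab}
 \|v\|_{\calH^s}^2\leq\eta\|v\|_{\calH^\nu}^2+B_+\|\hat v\|_r^2\qquad\text{for all }v\in\calH^\nu_\sigma .
\end{equation}
Equip $\calH^\nu_\sigma\times\calL^2_r$ with the Hilbert norm $\|(u,w)\|^2:=\eta\|u\|_{\calH^\nu}^2+B_+\|w\|_r^2$. Let $\Pi$ be the orthogonal projection onto the closed subspace of pairs $(u,\hat u|_{B_r})$. By definition, $v^w$ is the first component of $\Pi(0,w)$, so it is linear in $w$. Moreover, with $u=v-v^w$, we have $(u,\hat u|_{B_r})=\Pi(v,\hat v|_{B_r}-w)$. Applying \eqref{eq:stab} to $u$ and using $\|\Pi\|\leq1$, we obtain \eqref{eq:upper}.

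(b) Take $F$ from Lemma \ref{L:low} with $j=l$, and define $v$ by $\hat v(p)=F(|p|)$. Then $v$ is real, radial and supported in $\overline B_\sigma$. It belongs to $\calH^\nu$ because $\nu'\leq l+1$. Lemmas \ref{L:weights} and \ref{L:low} give
\[
 \int_\Reals WF^2d\tau\geq D\int_{|\tau|\geq r}(1-y)y^lF^2d\tau\geq B_-\int_{-r}^rF^2d\tau .
\]
By \eqref{eq:W}, this is \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{T:main}}\label{S:main}

We apply Lemma \ref{L:index} with a large $L$, to be fixed below. We then take $A$ so large that $X$ exceeds any required constant.

Let $\Lambda_0:=3\log(8X/c)$. Then $\Lambda_0\leq C_1\log X$, with $C_1$ independent of $L$. Define $R_\pm$ by
\[
 \sigma R_-=t_{n_-}-k\Lambda_0,\qquad\sigma R_+=t_{n_+}+l\Lambda_0 .
\]
If $L\geq kC_1+1$, then Lemma \ref{L:index} gives
\begin{equation}\label{eq:Rpm}
 \max\{c+1,X/2\}\leq\sigma R_\pm\leq2X,\qquad\sigma R_\pm=Y+O(\log X).
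\end{equation}
In particular, $R_\pm\geq r$ and $3\log(4R_\pm/r)\leq\Lambda_0$. So Theorem \ref{T:explicit}(a) applies to $(n_-,R_-)$, and Theorem \ref{T:explicit}(b) applies to $(n_+,R_+)$.

We have $1-r^2/R_+^2\geq1/(2X)$ and $\lambda_{n_+}\leq\frac12$. Hence, with $C_2$ independent of $L$,
\[
 B_+\leq X^{C_2}\lambda_{n_-}^{-1}\leq\delta^{-2}X^{C_2-L},\qquad
 B_-\geq X^{-C_2}\lambda_{n_+}^{-1}\geq\delta^{-2}X^{L-C_2}.
\]
Now fix $L\geq\max\{kC_1,\,C_2+2(\nu-s)\}+1$. By \eqref{eq:upper},
\[
 \calE(\delta)^2\leq\br{R_-}^{2(s-\nu)}+X^{-2(\nu-s)-1}.
\]

For the lower bound, scale the function $v$ of \eqref{eq:lower} so that $\max\{\|v\|_{\calH^\nu},\delta^{-1}\|\hat v\|_r\}=1$. Both $v$ and $-v$ are admissible in \eqref{def:E} with the data $w=0$. Therefore,
\[
 \calE(\delta)^2\geq\|v\|_{\calH^s}^2\geq\min\big\{\br{R_+}^{2(s-\nu)},\,B_-\delta^2\big\}=\br{R_+}^{2(s-\nu)}.
\]
By \eqref{eq:Rpm}, $\br{R_\pm}=\frac Y\sigma\big(1+O(\frac{\log X}X)\big)$, and \eqref{eq:main} follows. \qed

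\subsection{Proof of Theorem \ref{T:pswf}}

In this proof, $\|\cdot\|$ is the norm of $\calL^2(\Reals)$. Let $P$ be the orthogonal projection in $\calL^2(\Reals)$ onto the span of $\psi_j(\tau/r)$, $j\leq m$. By \eqref{eq:double}, these functions have squared norms $r/\lambda_j$, and
\[
 PF(\tau)=\sum_{j=0}^m\psi_j(\tau/r)\int_{-1}^1\psi_j(u)F(ru)\,du,\qquad F\in\PW_\sigma .
\]
Comparing with \eqref{def:vm} and using Bessel's inequality, we find
\[
 \|\hat v_m(\,\cdot\,\theta)-PF_\theta\|^2\leq\varepsilon^{-2}\int_{-r}^r|w(\tau\theta)-F_\theta(\tau)|^2d\tau .
\]
For $s=-\frac{d-1}2$, the weight in \eqref{eq:polar} is at most $1$. Hence
\begin{equation}\label{eq:split}
 \|v-v_m\|_{\calH^{-(d-1)/2}}\leq\frac{\|w-\hat v\|_r}\varepsilon+\Big(\frac12\int_{\Sph}\|F_\theta-PF_\theta\|^2d\theta\Big)^{1/2}.
\end{equation}

We estimate the last term by duality. Let $F=F_\theta$, $G=F-PF$ and $\omega(\tau)=|\tau|^{d-1}\br{\tau}^{2\nu}$. By \eqref{eq:double} and the choice of $m$,
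\begin{equation}\label{eq:Gsmall}
 \int_{-r}^r|G|^2d\tau\leq\lambda_{m+1}\|G\|^2\leq\varepsilon^2\|G\|^2 .
\end{equation}
Let $j=\lceil\nu'\rceil\geq1$. Choose $n=n_-$ and $R=R_-$ as in Section \ref{S:main}, with $\varepsilon$ and $j$ in place of $\delta$ and $k$. The weighted inequality of arithmetic and geometric means gives $x\geq y^b$. With $\gamma=\frac{d-1}2+b\nu\in(0,\nu']$, this and the monotonicity of \eqref{eq:mean} yield
\[
 \frac{\omega(R)}{\omega(\tau)}=y^{-\frac{d-1}2}x^{-\nu}\leq y^{-\gamma}\leq1+\gamma(1-y)y^{-j}.
\]
By Lemma \ref{L:up}, \eqref{eq:Gsmall} and $\lambda_n\geq\varepsilon^2X^L$, for $L$ large enough,
\[
 \omega(R)\int_{|\tau|\geq r}\frac{|G|^2}\omega\,d\tau\leq\big(1+\nu'e^{2j\Lambda_0}X^{-L}\big)\|G\|^2\leq(1+X^{-1})\|G\|^2 .
\]
Now write $\|G\|^2=\int_\Reals F\overline G\,d\tau$, and apply the Cauchy--Schwarz inequality separately on $|\tau|\leq r$ and $|\tau|\geq r$. Since $\omega(R)\geq R^{2\nu'}$, we obtain
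\[
 \|G\|\leq\varepsilon\|F\|_{\calL^2([-r,r])}+(1+X^{-1})R^{-\nu'}\|\omega^{1/2}F\| .
\]
Thus the last term of \eqref{eq:split} is at most
\[
 \varepsilon\|\hat v\|_r+(1+X^{-1})R^{-\nu'}\|v\|_{\calH^\nu}.
\]
Considering $|p|\leq1$ and $|p|\geq1$ separately, we see that $\|\hat v\|_r\leq C\|v\|_{\calH^0}\leq C\|v\|_{\calH^\nu}$. Also, $\varepsilon^2X^L\leq\lambda_n<1$, so $\varepsilon\leq X^{-\nu'-1}$ if $L\geq2\nu'+2$. Together with \eqref{eq:Rpm}, this proves \eqref{eq:pswf}.

For the last assertion, let $X_1=X(c,\delta)\leq c+\log\delta^{-1}$. If $A$ is large and $\delta\leq(2+c)^{-2A}$, then $X_1^{\nu'+1}\leq\delta^{-1/2}$, so $\varepsilon\leq(2+c)^{-A}$. By \eqref{eq:Phi}, $0\leq X_1-X\leq(\nu'+1)\log X_1$. Hence $Y=Y_c(X_1)+O(\log X_1)$. The first term of \eqref{eq:pswf} is at most $X_1^{-\nu'-1}$. It remains to compare \eqref{eq:pswf} with \eqref{eq:main}. \qed

\subsection{Proofs of Corollaries \ref{C:fixed} and \ref{C:order}}

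For fixed $c$, formula \eqref{eq:Phi} and the expansions of $\bK$ and $\bE$ near $1$ give
\[
 \Phi_c(X)=X\log\frac{4X}{ec}+O\Big(\frac{\log X}X\Big).
\]
Therefore $X=X_0+O(1)$ and $Y=X_0+\fa(X_0/2)^{1/3}+O(1)$. Since $X_0\sim\log\delta^{-1}/\log\log\delta^{-1}$, Corollary \ref{C:fixed} follows from \eqref{eq:main}.

We turn to Corollary \ref{C:order}. By \eqref{eq:Phi}, $\Phi_c'(X)\asymp\log(1+X/c)$, so $\Phi_c(X)\asymp(X-c)\log(1+X/c)$. Inverting this relation, we get
\[
 X\asymp c+\frac{\log\delta^{-1}}{\log(2+c^{-1}\log\delta^{-1})}.
\]
With $\rho:=\delta^{-1/\nu'}>1$, we thus have to show that $\calE(\delta)\asymp\rho^{s-\nu}+X^{s-\nu}$.

Let $\delta_0=(2+c)^{-A}$, where $A\geq\nu'$ is sufficiently large. If $\delta\leq\delta_0$, then $X\leq c+\log\delta^{-1}\leq C\rho$, and the claim follows from Theorem \ref{T:main}.

If $\delta\geq\delta_0$, then $X\asymp c\asymp X(c,\delta_0)$. Hence $\calE(\delta)\geq\calE(\delta_0)\asymp X^{s-\nu}$. Next, fix a non-zero $\phi\in C_0^\infty(B_\sigma)$, and let $v(q)=\rho^{-\nu}e^{i\rho q_1}\phi(q)$. Since $\hat\phi$ decays rapidly,
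\[
 \|v\|_{\calH^\nu}\leq C,\qquad\|\hat v\|_r\leq C\rho^{-\nu'}=C\delta,\qquad\|v\|_{\calH^s}\asymp\rho^{s-\nu}.
\]
Testing \eqref{def:E} with $\pm v/C$ and $w=0$ gives $\calE(\delta)\geq C^{-1}\rho^{s-\nu}$.

For the upper bound, let $\rho_1=\min\{\rho,r\}$, and let $\mathcal A[w]$ be the inverse Fourier transform of $w$ cut off to $B_{\rho_1}$. Since $s'\geq0$, its error is at most
\[
 \br{\rho_1}^{s'}\delta+\br{\rho_1}^{s-\nu}\leq C(\rho^{s-\nu}+r^{s-\nu}).
\]
As $r\asymp X$, the proof is complete. \qed

\section{Proof of Lemma \ref{L:index}}\label{S:index}

We need asymptotics for $\lambda_n$ and for $t_n$. For $Z\geq c$, let $\mathcal N(Z):=\frac2\pi Z\,\bE(c/Z)$. Then
\[
 \mathcal N(c)=\frac{2c}\pi,\qquad\mathcal N(Z)\leq Z,\qquad\mathcal N'(Z)=\frac2\pi\bK(c/Z)\geq1 .
\]
For $n\geq\max\{3,2c/\pi\}$, define $Z_n$ by $\mathcal N(Z_n)=n+\frac12$.

\begin{Lemma}\label{L:BK}
For $c\geq c_0$ and $n\geq\max\{3,2c/\pi\}$,
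\[
 |\sqrt{\chi_n}-Z_n|\leq\tfrac12,\qquad\big|\tfrac12\log\lambda_n^{-1}-\Phi_c(Z_n)\big|\leq C\log n,
\]
where $C$ depends only on $c_0$.
\end{Lemma}

\begin{proof}
This is a restatement of results of Bonami and Karoui \cite[Lemma 1 and Theorem 1]{BK}. Their Lemma 1 says that $n<\mathcal N(\sqrt{\chi_n})<n+1$, which gives the first bound. Their Theorem 1 says that the ratio of $\lambda_n$ to
\[
 \frac12\exp\Big(-\frac{\pi^2(n+\frac12)}2\int_{c/Z_n}^1\frac{du}{u\,\bE(u)^2}\Big)
\]
and the reciprocal of this ratio are at most $a_1n^{a_2}(1+c^{-1})^{a_3}$, with absolute constants $a_1,a_2,a_3$. For $0<\kappa<1$ and $\kappa'=\sqrt{1-\kappa^2}$, we have
\[
 \frac\pi2\int_\kappa^1\frac{du}{u\,\bE(u)^2}=\frac{\bK(\kappa')-\bE(\kappa')}{\bE(\kappa)} .
\]
Indeed, both sides vanish as $\kappa\to1$, and their derivatives agree by Legendre's relation. Since $\frac\pi2(n+\frac12)=Z_n\bE(c/Z_n)$, formula \eqref{eq:Phi} shows that the exponent above equals $-2\Phi_c(Z_n)$.
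\end{proof}

Airy approximations for PSWFs are classical; see, for example, \cite{Dunster}. We prove the uniform statement we need by Sturm comparison.

\begin{Lemma}\label{L:zero}
There is an absolute constant $C_0$ such that $|t_n-Y_c(\sqrt{\chi_n})|\leq C_0$ whenever $\sqrt{\chi_n}\geq c+C_0$.
\end{Lemma}

\begin{proof}
All constants in this proof are absolute. Let $Z=\sqrt{\chi_n}$ and $h^3=(Z^2-c^2)/(2Z)$. Then $h^3\leq Z-c\leq2h^3$, so we may assume that $h$ is large. Let $\Psi=\pm\Psi_n$, with the sign chosen so that $\Psi(c)>0$. By \eqref{eq:ode},
\[
 (t^2-c^2)\Psi'(t)=\int_c^t(Z^2-u^2)\Psi(u)\,du .
\]
Hence $\Psi$ and $\Psi'$ are positive on $(c,Z]$.

For $-\sqrt h\leq\xi\leq3$, put $t=Z+h\xi>c$ and $U(\xi)=\sqrt{t^2-c^2}\,\Psi(t)$. Then $U$ and $U'$ are positive at $-\sqrt h$. Equation \eqref{eq:ode} becomes $U''+VU=0$, where
\[
 V=h^2\Big(\frac{t^2-Z^2}{t^2-c^2}+\frac{c^2}{(t^2-c^2)^2}\Big)
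 =\frac{\zeta}{1+\zeta/h^2}+\frac{c^2}{4Z^2h^4(1+\zeta/h^2)^2}
\]
and $\zeta=\xi+h\xi^2/(2Z)$. Since $Z\geq h^3$ and $\xi^2\leq h$, we have $|V-\xi|\leq\epsilon$ with $\epsilon=C/h$.

The functions
\[
 U_\pm(\xi):=\Ai(-\xi\mp\epsilon)+b_\pm\Bi(-\xi\mp\epsilon)
\]
solve $U_\pm''+(\xi\pm\epsilon)U_\pm=0$. Choose $b_\pm$ so that $U_+'(-\sqrt h)=0$ and $U_-(-\sqrt h)=0$. The behaviour of the Airy functions at $+\infty$ shows that $b_+>0$ and $b_\pm=O(1/h)$. Recall that $\Ai>0$ on $(-\fa,\infty)$, that the zero $-\fa$ is simple, and that $\Bi>0$ on $[0,\infty)$. It follows that, for some $C'$, the function $U_+$ is positive on $[-\sqrt h,\fa-C'/h]$, and $U_-$ has a zero within $C'/h$ of $\fa$.

Since $V\geq\xi-\epsilon$, Sturm's theorem gives a zero of $U$ in $[-\sqrt h,\fa+C'/h]$. On the other hand, $U'U_+-UU_+'$ is positive at $-\sqrt h$. Its derivative $(\xi+\epsilon-V)UU_+$ is non-negative as long as $U$ and $U_+$ are positive. So $U/U_+$ increases, and $U$ has no zero in $[-\sqrt h,\fa-C'/h]$. Hence $t_n=Z+h(\fa+O(1/h))$, as required.
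\end{proof}

We can now prove Lemma \ref{L:index}. Let $J$ be a large constant. We claim that, for $A$ large in terms of $J$ and $c_0$,
\begin{equation}\label{eq:gap}
 X-c\geq2J\log(3+X).
\end{equation}
Otherwise $X\leq2c+C_J$, so $X/c$ is bounded in terms of $J$ and $c_0$. Then \eqref{eq:Phi} gives
\[
 \log\delta^{-1}\leq(X-c)\Phi_c'(X)\leq C(J,c_0)\log(2+c),
\]
which is false for $A>C(J,c_0)$. Since $J$ is arbitrary, \eqref{eq:gap} also proves the last assertion of the lemma.

Let $n_\pm$ be the least even integer with $n_\pm+\frac12\geq\mathcal N(X\pm J\log X)$. By \eqref{eq:gap} and the properties of $\mathcal N$,
\[
 \max\{3,2c/\pi\}\leq n_\pm\leq2X,\qquad0\leq Z_{n_\pm}-(X\pm J\log X)\leq2 .
\]
Lemma \ref{L:BK} and the bound $\Phi_c'\geq\frac\pi2$ now give
\begin{align*}
 \tfrac12\log\lambda_{n_+}^{-1}&\geq\log\delta^{-1}+\big(\tfrac\pi2J-C\big)\log X,\\
 \tfrac12\log\lambda_{n_-}^{-1}&\leq\log\delta^{-1}-\big(\tfrac\pi2J-C\big)\log X,
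\end{align*}
with $C$ independent of $J$. For $J$ large in terms of $L$ and $c_0$, these imply the required bounds on $\lambda_{n_\pm}$.

Finally, $\sqrt{\chi_{n_\pm}}\geq c+J\log X-\frac12$, so Lemma \ref{L:zero} applies. It gives $t_{n_\pm}\geq c+L\log X$ for large $J$. Since $Y_c$ is Lipschitz, it also gives $t_{n_\pm}=Y+O(J\log X)$. As $Y\leq X+\fa X^{1/3}$, we get $t_{n_\pm}\leq\frac32X$ once $A$ is large enough. \qed

\end{document}
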